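\documentclass[10pt,a4paper,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{palatino}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\iz}{\int_0^{\infty}}
\newcommand{\io}{\int_1^{\infty}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[The energy threshold for a gauged Schr\"odinger equation]{A direct proof of the energy threshold for a Gauged Nonlinear Schr\"odinger Equation with a vortex point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gauged Schr\"odinger equations, Chern--Simons theory, variational methods, sharp inequalities.}
\subjclass[2020]{35J20, 35Q55}

\begin{document}

\begin{abstract}
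Radial standing waves of the planar Chern--Simons--Schr\"odinger equation with a vortex at the origin are critical points of a nonlocal energy. For powers $1<p<3$, Jiang, Pomponio and Ruiz found the exact frequency from which this energy is bounded below. We give a short proof of their theorem, the threshold frequency included. It consists of a direct estimate of the energy of an arbitrary radial function, and uses no compactness argument.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Chern--Simons--Schr\"odinger system
\begin{equation}\label{system}
\begin{array}{l}
iD_0\phi+(D_1D_1+D_2D_2)\phi+|\phi|^{p-1}\phi=0,\\[2pt]
\partial_0A_1-\partial_1A_0=\operatorname{Im}(\bar\phi D_2\phi),\qquad
\partial_0A_2-\partial_2A_0=-\operatorname{Im}(\bar\phi D_1\phi),\\[2pt]
\partial_1A_2-\partial_2A_1=\frac12|\phi|^2,
\end{array}
\end{equation}
which goes back to Jackiw and Pi \cite{JP}. The unknowns are a complex field $\phi$ and a real gauge potential $(A_0,A_1,A_2)$ on $\R\times\R^2$, and $D_j=\partial_j+iA_j$.

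A standing wave with a vortex of order $N\in\{0,1,2,\dots\}$ has the form $\phi=u(r)e^{i(N\theta+\om t)}$ in polar coordinates. Byeon, Huh and Seok \cite{BHS1,BHS2} reduced the search for such waves to the equation
\begin{equation}\label{equation}
-\Delta u+\left(\om+\frac{(h_u(|x|)-N)^2}{|x|^2}+\int_{|x|}^{\infty}\frac{h_u(s)-N}{s}\,u^2(s)\,ds\right)u=|u|^{p-1}u
\end{equation}
in $\R^2$, where
\[
h_u(r)=\frac12\int_0^r s\,u^2(s)\,ds .
\]
The associated energy is
\[
I_\om(u)=\frac12\int_{\R^2}\left(|\nabla u|^2+\om u^2+\frac{(h_u(|x|)-N)^2}{|x|^2}u^2\right)dx-\frac1{p+1}\int_{\R^2}|u|^{p+1}dx .
\]
It is defined on the Hilbert space $\CH$ of radial functions $u\in H^1(\R^2)$ with
\[
\|u\|^2=\int_{\R^2}\left(|\nabla u|^2+\Big(1+\frac{N^2}{|x|^2}\Big)u^2\right)dx<\infty .
\]
By a solution of \eqref{equation} we mean a weak solution in $\CH$, that is, a critical point of $I_\om$; such solutions are classical \cite{BHS1,BHS2}. A solution is called positive if it is positive away from the origin.

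From now on $1<p<3$. In this range the nonlocal term may or may not compensate the focusing power, depending on the frequency. The dividing value is
\begin{equation}\label{w0}
\om_0=\frac{3-p}{3+p}\;3^{\frac{p-1}{2(3-p)}}\;2^{\frac2{3-p}}\left(\frac{m^2(3+p)}{p-1}\right)^{-\frac{p-1}{2(3-p)}},
\end{equation}
where
\begin{equation}\label{w1}
m=\int_\R w_1^2\,ds,\qquad w_1(s)=\left(\frac2{p+1}\cosh^2\Big(\frac{p-1}2s\Big)\right)^{\frac1{1-p}} .
\end{equation}
This was discovered by Pomponio and Ruiz \cite{PR} for $N=0$, and extended to $N\ge1$ by Jiang, Pomponio and Ruiz \cite{JPR}. Our aim is a simpler proof of their theorem, which reads as follows.

\begin{theorem}[\cite{PR,JPR}]\label{teo1}
Let $1<p<3$ and $N\ge0$.
\begin{enumerate}[label=(\roman*)]
\item If $0<\om<\om_0$, then $\inf I_\om=-\infty$.
\item At the threshold, $-\infty<\inf I_{\om_0}<0$, and $I_{\om_0}$ is not coercive.
\item If $\om>\om_0$, then $I_\om$ is bounded below and coercive on $\CH$.
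\end{enumerate}
\end{theorem}

For completeness we also derive the consequences for \eqref{equation} obtained in those papers.

\begin{theorem}[\cite{PR,JPR}]\label{teo2}
There are $\bar\om>\tilde\om>\om_0$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For $\om>\bar\om$, the only solution of \eqref{equation} is $u=0$.
\item For $\om_0<\om<\tilde\om$, there are at least two positive solutions: a global minimizer of $I_\om$ and a mountain-pass solution.
\item For almost every $\om\in(0,\om_0)$, there is a positive solution.
\end{enumerate}
\end{theorem}

Our argument shows that one may take $\bar\om=1$ for every $N$ and $p$.

The difficulty in Theorem \ref{teo1} is the lower bound. The only earlier proof known to us is that of \cite{PR,JPR}. It starts from minimizers on large balls and locates them by studying their level sets. Concentration-compactness and exponential decay are then used to detach an outermost bump, which is compared with a one-dimensional limit functional. The case $\om=\om_0$ requires, in addition, the compactness of minimizing sequences of the limit functional and a second, finer splitting.

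We instead estimate $I_{\om_0}(u)$ directly, for an arbitrary $u$. Outside the unit disc we add and subtract $\kappa^2u^2$ in the energy density, where $\om_0+\kappa(r)^2$ is an explicit, slowly decreasing majorant of $\frac2{p+1}|u|^{p-1}$. The local part of the energy then controls a total variation, and the nonlocal part is integrated by parts. The gain in the first part and the loss in the second involve the same integral with the same coefficient, so they cancel. What remains is a function of one real variable that is bounded below.

The bound of an energy by a total variation is a classical device, found in Sz.-Nagy's proof of the sharp Gagliardo--Nirenberg inequality on the line \cite{Nagy} and in the work of Bogomol'nyi \cite{Bog} and Modica and Mortola \cite{MM}. Slowly varying majorants are familiar from other contexts, such as the frequency envelopes of \cite{Tao}. The new point here is the choice of a majorant that makes the cancellation exact. Lemma \ref{le:L4} is a local form of an inequality from \cite{BHS1,BHS2}. The idea of testing the energy on a soliton sent to infinity comes from \cite{PR,JPR}; we shorten the computation with a logarithmic variable. The proof of Theorem \ref{teo2} follows the strategy of those two papers. No result from them is assumed.

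Section \ref{sec:pre} collects notation and some elementary facts. Both theorems are proved in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:pre}

We regard $u\in\CH$ as a function of $r=|x|$. It is locally absolutely continuous on $(0,\infty)$ and tends to $0$ at infinity. We write $h=h_u$, so that $2h'=ru^2$, and $t_\pm=\max\{\pm t,0\}$. The norm of $L^q(\R^2)$ is $\|\cdot\|_q$. The letter $C$ denotes positive constants independent of $u$. With
\[
V(t)=\frac2{p+1}|t|^{p-1},\qquad
Q_R=\int_0^R\Big(u'^2+\frac{(h-N)^2}{r^2}u^2\Big)r\,dr\quad(0<R\le\infty),
\]
we have
\begin{equation}\label{density}
I_\om(u)=\pi\iz e_u\,r\,dr+\frac{\om-\om_0}2\|u\|_2^2,\qquad
e_u=u'^2+\Big(\om_0-V(u)+\frac{(h-N)^2}{r^2}\Big)u^2 .
\end{equation}
H\"older's inequality gives
\begin{equation}\label{holder}
h(r)\le Cr^{2-4/q}\|u\|_q^2\qquad(2\le q<\infty).
\end{equation}
The case $q=4$ shows that all the integrals above are finite.

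\begin{lemma}\label{le:L4}
For $u\in\CH$ and $0<R<\infty$,
\[
\int_0^Ru^4r\,dr\le2Q_R+2h(R)u^2(R).
\]
In particular $\iz u^4r\,dr\le 2Q_\infty$.
\end{lemma}

\begin{proof}
Since $u^4r=2(h-N)'u^2$, for $0<\delta<R$ we have
\[
\int_\delta^Ru^4r\,dr=\Big[2(h-N)u^2\Big]_\delta^R-4\int_\delta^R(h-N)uu'\,dr\le2h(R)u^2(R)+2Nu^2(\delta)+2Q_R .
\]
As $N^2u^2/r$ is integrable, $Nu^2(\delta)\to0$ along a sequence $\delta\to0$.
\end{proof}

We next describe the role of $\om_0$. Set
\[
\gamma=\frac{p+3}{2(p-1)},\qquad D=\int_\R w_1'^2\,ds,\qquad w_k(s)=k^{\frac1{p-1}}w_1(\sqrt k\,s)\quad(k>0).
\]
The assumption $p<3$ says that $\gamma>3/2$. By \eqref{w1}, $w_k$ is even, positive, increasing on $(-\infty,0)$, and decays exponentially together with its derivative. Moreover,
\begin{equation}\label{soliton}
w_k'^2=(k-V(w_k))w_k^2,\qquad \int_\R w_k'^2\,ds=Dk^\gamma,\qquad\int_\R w_k^2\,ds=mk^{\gamma-1}.
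\end{equation}
Testing $-w_1''+w_1=w_1^p$ with $w_1$ gives $\int_\R w_1^{p+1}=D+m$. The first identity in \eqref{soliton} then yields $D=m-\frac2{p+1}(D+m)$, that is, $m=2\gamma D$.

\begin{lemma}\label{le:w0}
For all $k\ge0$,
\begin{equation}\label{threshold}
Dk^\gamma\ge\tfrac23(k-\om_0)_+^{3/2}.
\end{equation}
Equality holds at some $k_0>\om_0$, and $\frac12\int_\R w_{k_0}^2\,ds=\sqrt{k_0-\om_0}$.
\end{lemma}

\begin{proof}
Inequality \eqref{threshold} is equivalent to $\om_0\ge k-(3D/2)^{2/3}k^{2\gamma/3}$. The right-hand side is concave in $k$. Since $D=m/(2\gamma)$, its derivative vanishes at
\[
k_0=\left(\frac{m^2(3+p)}{12(p-1)}\right)^{-\frac{p-1}{2(3-p)}},
\]
and its maximum is $\big(1-\frac3{2\gamma}\big)k_0=\frac{2(3-p)}{3+p}k_0$. This is the number \eqref{w0}. The two sides of \eqref{threshold} are therefore tangent at $k_0>\om_0$, so that $\sqrt{k_0-\om_0}=\gamma Dk_0^{\gamma-1}=\frac12mk_0^{\gamma-1}$.
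\end{proof}

The lower bound will use the function
\[
g(k,t)=2\int_0^t\tau\sqrt{(k-V(\tau))_+}\,d\tau\qquad(k>0,\ t\ge0).
\]
By scaling, $g(k,t)=k^\gamma g(1,k^{-1/(p-1)}t)$. Hence $g$ is $C^1$ and $k\,\partial_kg=\gamma g-\frac{t}{p-1}\partial_tg$. Since $g$ is nondecreasing in both variables,
\begin{equation}\label{g1}
0\le k\,\partial_kg\le\gamma g,\qquad\text{and clearly}\qquad 0\le g\le\sqrt k\,t^2 .
\end{equation}
If $k=V(t)$, then $t=w_k(0)$, and the substitution $\tau=w_k(s)$ gives $g(k,t)=2\int_{-\infty}^0w_k'^2\,ds=Dk^\gamma$. By monotonicity in $k$ and \eqref{threshold},
\begin{equation}\label{g2}
g(k,t)\ge DV(t)^\gamma\ge\tfrac23\big(V(t)-\om_0\big)_+^{3/2}\qquad\text{whenever }k\ge V(t).
\end{equation}

The last ingredient is algebraic.

\begin{lemma}\label{le:cubic}
If $a,\eta\ge0$ and $0\le b\le\kappa$, then
\[
a^3-3(\kappa b+\eta)a\ge-2\kappa^2b-3\eta b-2\eta^{3/2}.
\]
\end{lemma}

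\begin{proof}
Both sides are affine in $b$, so it suffices to check the endpoints. For $b=0$ this is the arithmetic-geometric mean inequality $a^3+2\eta^{3/2}\ge3\eta a$. For $b=\kappa$, the same inequality with $|a-\kappa|$ in place of $a$ gives
\[
a^3-3\kappa^2a+2\kappa^3=(a-\kappa)^2(a+2\kappa)\ge|a-\kappa|^3\ge3\eta(a-\kappa)-2\eta^{3/2}.\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{teo1} and \ref{teo2}}\label{sec:proof}

We begin with the test functions.

\begin{lemma}\label{le:test}
Let $w=w_{k_0}$ and $u_\e(r)=w\big(\e^{-1}\log(\e r)\big)$. Then $u_\e\in\CH$ for small $\e>0$. As $\e\to0^+$, we have $\|u_\e\|_2\to\infty$, while $I_{\om_0}(u_\e)$ tends to a finite negative limit.
\end{lemma}

\begin{proof}
Put $r=\e^{-1}e^{\e s}$. Then
\[
r\,dr=\e^{-1}e^{2\e s}ds,\qquad \frac{dr}r=\e\,ds,\qquad u_\e'(r)^2\,r\,dr=\e^{-1}w'(s)^2ds .
\]
By the exponential decay of $w$ and $w'$, we get $u_\e\in\CH$ for small $\e$, and $\|u_\e\|_2\to\infty$. Also $h_{u_\e}(r)=\e^{-1}\alpha_\e(s)$, where $\alpha_\e(s)=\frac12\int_{-\infty}^se^{2\e\sigma}w^2(\sigma)\,d\sigma$. Therefore $I_{\om_0}(u_\e)=\pi\Phi(\e)/\e$, with
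\[
\Phi(\e)=\int_\R\Big(w'^2+e^{2\e s}(\om_0-V(w))w^2+(\alpha_\e-\e N)^2w^2\Big)ds .
\]
This function is smooth near $\e=0$, so it is enough to show that $\Phi(0)=0$ and $\Phi'(0)<0$.

Let $\mu=\frac12\int_\R w^2\,ds$. By Lemma \ref{le:w0}, $k_0-\om_0=\mu^2$ and $Dk_0^\gamma=\frac23\mu^3$. Using \eqref{soliton} and $w^2=2\alpha_0'$, we find
\[
\Phi(0)=2Dk_0^\gamma-2\mu(k_0-\om_0)+\tfrac23\mu^3=0 .
\]
Since $w$ is even, the middle term of $\Phi$ does not contribute to $\Phi'(0)$, and $\int_{-\infty}^s\sigma w^2\,d\sigma<0$ for every $s$. Thus
\[
\Phi'(0)=2\int_\R\alpha_0(s)\left(\int_{-\infty}^s\sigma w^2(\sigma)\,d\sigma-N\right)w^2(s)\,ds<0 .\qedhere
\]
\end{proof}

The following estimate is the heart of the paper.

\begin{proposition}\label{prop:main}
There is $C=C(p,N)$ such that $\io e_u\,r\,dr\ge-C$ for every $u\in\CH$.
\end{proposition}

\begin{proof}
Replacing $u$ by $|u|$, we assume $u\ge0$. Let $K=\max_{r\ge1}V(u(r))$. If $K\le\om_0$, then $e_u\ge0$ on $[1,\infty)$ and there is nothing to prove. So let $K>\om_0$.

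\medskip\noindent{\bf Step 1:} The majorant.

For $r\ge1$ define
\[
S(r)=\max_{s\ge r}\big(V(u(s))-\om_0\big)_+^{3/2},\qquad
\kappa(r)^3=\frac1{r^3}\left(S(1)+3\int_1^rs^2S(s)\,ds\right).
\]
The function $S$ is continuous, nonincreasing, and zero for large $r$. Hence $\kappa$ is positive, of class $C^1$, and a multiple of $1/r$ for large $r$. Moreover $\kappa(r)^3$ is a weighted average of the values of $S$ on $[1,r]$, so $\kappa^3\ge S$. Put
\[
b=-r\kappa',\qquad k=\om_0+\kappa^2 .
\]
Differentiating $r^3\kappa^3$ gives $\kappa^2b=\kappa^3-S$. It follows that
\begin{equation}\label{majorant}
0\le b\le\kappa,\qquad V(u)\le k\le k(1)=K,\qquad r|k'|=2\kappa b\le2k .
\end{equation}
It also follows that $(r\kappa^3)'=\kappa^3-3\kappa^2b=S-2\kappa^2b$, whence
\begin{equation}\label{identity}
2\io\kappa^2b\,dr=\kappa(1)^3+\io S\,dr .
\end{equation}
With $\lambda=(\gamma+\frac12)\sqrt K$ and $\eta(r)=\lambda/r$, we split $\io e_u\,r\,dr=E_1+E_2$, where
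\begin{align*}
E_1&=\io\Big(u'^2+(k-V(u))u^2\Big)r\,dr+2\lambda\io u^2\,dr,\\
E_2&=\io\Big(\frac{(h-N)^2}{r^2}-\psi\Big)u^2r\,dr,\qquad\psi=\kappa^2+2\eta .
\end{align*}

\medskip\noindent{\bf Step 2:} The local part satisfies
\begin{equation}\label{E1}
E_1\ge DK^\gamma+\frac43\io S\,dr .
\end{equation}

The function $G(r)=g(k(r),u(r))$ is locally absolutely continuous. By \eqref{g1} and \eqref{majorant}, $0\le G\le\sqrt K\,u^2$ and
\[
u'^2+(k-V(u))u^2\ge2|u'|\,u\sqrt{k-V(u)}=\big|G'-k'\,\partial_kg(k,u)\big|\ge|G'|-\frac{2\gamma G}r .
\]
Since $2\lambda u^2\ge(2\gamma+1)G$, and $r=1+\int_1^rds$, we obtain
\begin{equation}\label{layer}
E_1\ge\io\big(r|G'|+G\big)dr=\io|G'|\,dr+\io\left(G(s)+\int_s^\infty|G'|\,dr\right)ds .
\end{equation}
Now $G$ vanishes at infinity. By \eqref{g2}, the first term on the right is at least $\max G\ge DK^\gamma$. For any $\rho\ge s$, the variation of $G$ is at least $G(\rho)-G(s)$ on $[s,\rho]$ and at least $G(\rho)$ on $[\rho,\infty)$. So, again by \eqref{g2},
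\[
G(s)+\int_s^\infty|G'|\,dr\ge2\max_{\rho\ge s}G(\rho)\ge\frac43S(s).
\]
Inserting these two bounds in \eqref{layer} proves \eqref{E1}.

\medskip\noindent{\bf Step 3:} The nonlocal part satisfies
\begin{equation}\label{E2}
E_2\ge-CK^{3/2}-\frac43\io S\,dr .
\end{equation}

Let $z=\big(h-\max\{N,h(1)\}\big)_+$ and $a=z/r$. The function $z$ is bounded, and
\[
z(1)=0,\qquad 0\le z\le|h-N|,\qquad 0\le z'\le h',\qquad\io(h'-z')\,dr\le N .
\]
The function $\psi$ decreases to $0$, and $r\psi'=-2(\kappa b+\eta)$. We use $ru^2=2h'$, replace $h'$ by $z'$, and integrate by parts, with no boundary terms:
\[
E_2+2N\psi(1)\ge2\io\Big(\frac{z^2}{r^2}-\psi\Big)z'\,dr=\frac43\io\Big(a^3-3(\kappa b+\eta)a\Big)dr .
\]
Apply Lemma \ref{le:cubic} to the integrand. The three resulting integrals are given by \eqref{identity} and by
\[
\io\eta b\,dr=-\lambda\io\kappa'\,dr=\lambda\kappa(1),\qquad\io\eta^{3/2}dr=2\lambda^{3/2}.
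\]
Hence
\[
E_2\ge-\frac43\io S\,dr-\frac43\Big(\kappa(1)^3+3\lambda\kappa(1)+4\lambda^{3/2}\Big)-2N\big(\kappa(1)^2+2\lambda\big).
\]
This implies \eqref{E2}, because $\kappa(1)\le\sqrt K$, $\lambda\le C\sqrt K$ and $K>\om_0$.

\medskip
Adding \eqref{E1} and \eqref{E2}, we get $\io e_u\,r\,dr\ge DK^\gamma-CK^{3/2}$. Since $\gamma>3/2$, the right-hand side is bounded below independently of $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo1}]
{\bf Proof of (i).} If $\om<\om_0$, Lemma \ref{le:test} gives
\[
I_\om(u_\e)=I_{\om_0}(u_\e)-\tfrac12(\om_0-\om)\|u_\e\|_2^2\to-\infty .
\]

\medskip\noindent{\bf Proof of (ii).} Lemma \ref{le:test} shows that $\inf I_{\om_0}<0$ and that $I_{\om_0}$ is not coercive. In view of Proposition \ref{prop:main}, only the unit disc remains to be estimated. Let $M=h(1)$. Since $1/r\ge r$ on $(0,1)$,
\[
Q_1\ge2\int_0^1(h-N)^2h'\,dr=\tfrac23\big((M-N)^3+N^3\big)\ge\tfrac16M^3 .
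\]
By the Cauchy--Schwarz inequality,
\[
u^2(1)=\int_0^1(r^2u^2)'\,dr\le4M+2\sqrt{2MQ_1}.
\]
These two bounds give $Mu^2(1)\le C(1+Q_1)$. By Lemma \ref{le:L4}, there is then a constant $C_1$ with $\int_0^1u^4r\,dr\le C_1(1+Q_1)$. As $p+1<4$, we have $V(t)t^2\le t^4/C_1+C$ for all $t$, and so
\[
\int_0^1e_u\,r\,dr\ge Q_1-\int_0^1V(u)u^2r\,dr\ge-C .
\]

\medskip\noindent{\bf Proof of (iii).} By (ii), $I_\om(u)\ge\frac12(\om-\om_0)\|u\|_2^2-C$. So $I_\om$ is bounded below, and $\|u\|_2$ is bounded on each sublevel set. The inequality $V(t)t^2\le\frac14t^4+Ct^2$ and Lemma \ref{le:L4} give
\[
I_\om(u)\ge\frac\pi2Q_\infty-C\|u\|_2^2 .
\]
Thus $Q_\infty$ is bounded on that set, and with it $\|\nabla u\|_2$ and $\|u\|_4$. Finally, $N^2\le2(h-N)^2+2h^2$ and \eqref{holder} with $q=4$ yield
\[
N^2\iz\frac{u^2}r\,dr\le2Q_\infty+C\|u\|_4^4\|u\|_2^2 .
\]
Hence every sublevel set of $I_\om$ is bounded in $\CH$.
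\end{proof}

\begin{proof}[Proof of Theorem \ref{teo2}]
We start with two remarks. First, since $(h-N)u^2/s=\big((h-N)^2\big)'/s^2$, an integration by parts puts \eqref{equation} in the form
\begin{equation}\label{W}
-\Delta u+(\om+W)u=|u|^{p-1}u,\qquad W(r)=2\int_r^\infty\frac{(h(s)-N)^2}{s^3}\,ds\ge0 .
\end{equation}
Let $I_\om^+$ be obtained from $I_\om$ by replacing $|u|^{p+1}$ with $u_+^{p+1}$. Then $I_\om^+(u)\ge I_\om(u)=I_\om^+(|u|)$. A critical point of $I_\om^+$ solves \eqref{W} with right-hand side $u_+^p$. Testing with $u_-$ and using $W\ge0$, we get $u\ge0$. A zero of $u$ in $(0,\infty)$ would be a double zero, which forces $u\equiv0$ by uniqueness for linear ordinary differential equations. So nonzero critical points of $I_\om^+$ are positive solutions.

Second, $I_\om^+$ is half the square of an equivalent Hilbert norm on $\CH$, plus
\[
\Psi(u)=\frac12\int_{\R^2}\frac{h^2-2Nh}{|x|^2}u^2\,dx-\frac1{p+1}\int_{\R^2}u_+^{p+1}dx .
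\]
Let $X$ be the space of radial functions in $L^{5/2}\cap L^4\cap L^{p+1}$. By \eqref{holder}, $h^2/r^2\le C\min\{1,r^{-6/5}\}\|u\|_X^4$. Hardy's inequality for averages, in the variable $r^2$, gives $\|h/|x|^2\|_2\le\frac12\|u\|_4^2$. Therefore
\[
\int_{\R^2}\frac{h^2u^2}{|x|^2}\,dx\le C\|u\|_X^6,\qquad\int_{\R^2}\frac{hu^2}{|x|^2}\,dx\le C\|u\|_X^4 .
\]
These integrals come from multilinear forms with positive kernels, so they are continuous polynomials on $X$. Thus $\Psi\in C^1(X)$, and $\Psi(u)=o(\|u\|^2)$ as $u\to0$ in $\CH$. Radial $H^1(\R^2)$ functions embed compactly in $L^q$ for $2<q<\infty$ \cite{Strauss}, so $\CH$ embeds compactly in $X$. Consequently $I_\om^+$ is weakly lower semicontinuous, and its derivative is an isomorphism plus a compact map. In particular, bounded Palais--Smale sequences have convergent subsequences.

By Lemma \ref{le:test} we can fix $v\ge0$ and $\tilde\om>\om_0$ with $I_{\tilde\om}(v)<0$. For every $\om\in(0,\tilde\om]$ we then have $I_\om^+(v)<0=I_\om^+(0)$. Since $\Psi(u)=o(\|u\|^2)$, we also have
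\[
c_\om:=\inf_\zeta\max_{t\in[0,1]}I_\om^+(\zeta(t))>0,
\]
where $\zeta$ ranges over the continuous paths from $0$ to $v$ in $\CH$.

\medskip\noindent{\bf Proof of (ii).} Let $\om_0<\om\le\tilde\om$. By Theorem \ref{teo1}, $I_\om^+$ is coercive. It therefore attains its infimum, which is negative and equals $\inf I_\om$. It also satisfies the Palais--Smale condition, so the Mountain Pass Theorem \cite{AR} gives a second critical point at the level $c_\om>0$.

\medskip\noindent{\bf Proof of (iii).} We use Struwe's monotonicity trick \cite{Struwe} in the form of \cite[Theorem 1.1]{Jeanjean}. Let $A,B$ be $C^1$ functionals on a Banach space, with $A$ coercive and $B\ge0$. Suppose that, for all $\tau$ in an interval of positive numbers, the mountain-pass level of $A-\tau B$ between two fixed points exceeds its values at both points. That theorem states that, for almost every such $\tau$, the functional $A-\tau B$ has a bounded Palais--Smale sequence at this level.

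Take $A=I_{\tilde\om}^+$, $B=\frac12\|u\|_2^2$ and $\tau=\tilde\om-\om$, so that $A-\tau B=I_\om^+$. It follows that $c_\om>0$ is a critical value of $I_\om^+$ for almost every $\om\in(0,\om_0)$.

\medskip\noindent{\bf Proof of (i).} Let $u\ne0$ be a solution, and set $P=\iz|u|^{p+1}r\,dr$ and $L=\iz u^2r\,dr$. Testing \eqref{W} with $u$ gives
\begin{equation}\label{nehari}
\iz\big(u'^2+(\om+W)u^2\big)r\,dr=P,\qquad\text{and hence}\qquad\om L<P .
\end{equation}
Next we recover the Pohozaev identity of \cite{BHS1,BHS2}. By \eqref{W}, the function $T=r^2\big(u'^2-(\om+W-V(u))u^2\big)$ satisfies
\[
T'=-2\Big(\om+W-V(u)-\frac{(h-N)^2}{r^2}\Big)u^2r .
\]
Both $T'$ and $T/r$ are integrable on $(0,\infty)$. So $T$ tends to $0$ at both ends, and $\iz T'\,dr=0$. Together with \eqref{nehari}, this says that $Q_\infty=\frac{p-1}{p+1}P$. Lemma \ref{le:L4} and $p<3$ now give $\iz u^4r\,dr\le P$. By H\"older's inequality,
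\[
P\le L^{\frac{3-p}2}\left(\iz u^4r\,dr\right)^{\frac{p-1}2}\le L^{\frac{3-p}2}P^{\frac{p-1}2}.
\]
Thus $P\le L$, and \eqref{nehari} forces $\om<1$. Since a nonzero solution exists for $\om=\tilde\om$, we have $\tilde\om<1$, and we may take $\bar\om=1$.
\end{proof}

\end{document}
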